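\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bC}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title[The type-degree estimate and localization]{Short proofs of the type-degree
estimate and of localization for Bergman kernels on Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebenfelt, Ganguly and Xiao bounded the boundary type of a normal Stein surface by
twice the local algebraic degree of its Bergman kernel, and showed that local
rationality forces the surface to be a ball quotient. We give short proofs of
these results and of their localization theorem. The bound comes from
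H\"ormander's $L^2$ estimate and one explicit barrier. Localization comes from
writing the difference of two Bergman kernels as an inner product.
\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. One is a simpler proof of the theorem of Ebenfelt,
Ganguly and Xiao \cite{EGX} on Stein surfaces with locally algebraic Bergman
kernel. The other is a simpler proof of the localization theorem that occupies
most of their paper.

D'Angelo \cite{DA} computed the Bergman kernel of $\{|z|^2+|w|^{2m}<1\}$. It is
algebraic of degree $m$, while the largest type of a boundary point is $2m$.
Ebenfelt, Xiao and Xu proved that this example is extremal among smoothly bounded
pseudoconvex domains in $\bC^2$ \cite{EXX2}. They also characterized ball
quotients among strongly pseudoconvex domains in affine algebraic surfaces by
algebraicity of the kernel \cite{EXX1}. The version for Stein spaces is the main
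theorem of \cite{EGX}.

\begin{theorem}\label{main}
Let $\Omega$ be a relatively compact pseudoconvex domain, with smooth boundary of
finite type, in a normal Stein space $\Omega'$ of dimension two.
\begin{enumerate}
\item[(i)] Suppose that the Bergman kernel form $K_\Omega$ is algebraic of degree
$d$ in some chart at $\xi\in\partial\Omega$. Then $\partial\Omega$ has type
$r(\xi)\le 2d$ at $\xi$.
\item[(ii)] Suppose that each boundary point has a chart in which $K_\Omega$ is
rational. Then $\Omega$ is biholomorphic to $\bB^2/\Gamma$ for a finite group
$\Gamma\subset U(2)$ acting freely on $\partial\bB^2$.
\end{enumerate}
\end{theorem}

As usual, $\partial\Omega$ lies in the regular part of $\Omega'$, and $K_\Omega$
is the kernel of the regular part $\Omega_{\rm reg}$. The hypothesis in (i) gives
a relation $\sum_{j=0}^d\alpha_jk^j=0$ for the coefficient $k$ of $K_\Omega$ on
the diagonal, with real polynomials $\alpha_j$ and $\alpha_d\not\equiv0$.
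Rational means $d=1$.

The second theorem of \cite{EGX} holds in all dimensions.

\begin{theorem}\label{loc}
Let $M$ be a relatively compact pseudoconvex domain, with smooth boundary of
finite D'Angelo type, in a complex manifold of dimension $n\ge2$. Given a
neighborhood $U$ of $\xi\in\partial M$, there are a smoothly bounded pseudoconvex
domain $D\subset M\cap U$ of finite type and a neighborhood $V\subset U$ of $\xi$
such that $D\cap V=M\cap V$ and $K_M(x,\bar x)-K_D(x,\bar x)$ extends to a smooth
form on $V$.
\end{theorem}

Results of this kind go back to Fefferman \cite{Fe}; see also Engli\v s
\cite{En}, Huang--Li \cite{HL} and, for disk bundles, \cite{EXX3}. The proof in
\cite{EGX} establishes pseudolocal estimates for the $\dbar$-Neumann operator of
$M$ by an iteration in negative Sobolev norms. The closest argument to ours is
that of Hsiao, Huang and Li \cite{HHL} for unbounded domains in $\bC^n$. They
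combine the inequality \eqref{cr} below with pseudolocal estimates on $D$, and
conclude by a Schwartz kernel theorem for duals of Sobolev spaces. We also start
from \eqref{cr}, but work only in $L^2$. The forms that Fefferman's method
estimates have $K_D-K_M$ as their Gram kernel, so their $L^2$ norms already
control all derivatives of $K_D-K_M$.

In \cite{EGX}, Theorem \ref{main}(i) is obtained by resolving the singularities,
applying Theorem \ref{loc}, and inserting the asymptotic expansion of Hsiao and
Savale \cite{HS} into the polynomial relation. We use none of these three tools.
The comparison of exponents in \cite{EXX2} needs only the order of growth of the
kernel. For domains in $\bC^2$ this order was found by Catlin \cite{Ca2}; see
also \cite{BSY} for an approach by scaling. We prove it directly on $\Omega$, by
scaling and a bounded plurisubharmonic weight. The weight is written down from a
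Poisson integral, so no bumping construction is needed.

For part (ii) we keep the local argument of \cite{EXX1,EGX}, which rests on
Fefferman's expansion and the Burns--Graham theorem. In place of the appeal to
Huang's uniformization theorem \cite{Hu}, we prove directly that the holonomy is
finite. That algebraicity limits monodromy is the idea of \cite{HJ,Hu}. Since no
global algebraic structure is given here, we obtain the required global functions
from the kernel itself.

Section \ref{s2} contains the proof of Theorem \ref{loc}, and Section \ref{s3}
that of Theorem \ref{main}. The proof of part (i) is independent of the results
of Section \ref{s2}.

\section{Localization: Proof of Theorem \ref{loc}}\label{s2}

For a complex manifold $X$ of dimension $n$, let $A^2(X)$ be the space of square
integrable holomorphic $(n,0)$ forms, and let $\Pi$ be the orthogonal projection
onto it. In a chart $\zeta$ we identify an $(n,0)$ form with its coefficient, and
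we normalize the inner product to be $\int f\bar g\,dV$ there. The coefficient
$k_X(\cdot,\bar y)$ of the Bergman kernel represents evaluation at $y$, so
\begin{equation}\label{ext}
k_X(y,\bar y)=\sup\{|f(y)|^2: f\in A^2(X),\ \|f\|\le1\}.
\end{equation}

In the next two statements, $X$ is an open subset of a complex manifold, and
$\partial X$ is smooth, pseudoconvex and of finite type near $\xi$. We fix a
chart $\zeta$ centered at $\xi$ and put $B_\delta=\{|\zeta|<\delta\}$. The first
statement is standard (cf.\ \cite[p.~470]{Be}, \cite{En}); we include its proof.

\begin{lemma}\label{small}
For small $\delta>0$ there is a smoothly bounded pseudoconvex domain $D$ of
finite type with $X\cap B_\delta\subset D\subset X\cap B_{2\delta}$. If
$\partial X$ is strongly pseudoconvex at $\xi$, then $D$ can be taken strongly
pseudoconvex.
\end{lemma}

\begin{proof}
Let $X=\{\rho<0\}$ near $\xi$. By pseudoconvexity, the complex Hessian of $\rho$
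satisfies $L\rho(v)\ge-C(|\rho|+|\partial\rho(v)|)$ near $\xi$ for all unit
vectors $v$. Put $\theta(t)=\exp(-1/(t-\delta^2))$ for $t>\delta^2$ and
$\theta(t)=0$ otherwise. For small $\delta$ we have $\theta\le\delta\theta'$ and
$\theta''\ge0$ on $[0,4\delta^2]$. Let
$\tilde\rho=\rho+\lambda\theta(|\zeta|^2)$, where $\lambda>0$ is so large that
$\tilde\rho>0$ on $\partial B_{2\delta}$. By Sard's theorem we may take $\lambda$
to be a regular value of $-\rho/\theta(|\zeta|^2)$ on
$\{\delta<|\zeta|<2\delta\}$. Then $d\tilde\rho\ne0$ at all zeros of $\tilde\rho$
in $B_{2\delta}$.

At a zero with $|\zeta|\le\delta$, the functions $\tilde\rho$ and $\rho$ have the
same Taylor series, hence the same Levi form and type. At a zero with
$|\zeta|>\delta$ we have $|\rho|\le\lambda\delta\theta'$, and a unit vector $v$
with $\partial\tilde\rho(v)=0$ satisfies
$|\partial\rho(v)|\le2\lambda\delta\theta'$. Hence
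$L\tilde\rho(v)\ge\lambda\theta'(1-3C\delta)>0$. Take for $D$ the component of
$\{\tilde\rho<0\}\cap B_{2\delta}$ containing the connected set $X\cap B_\delta$.
\end{proof}

We use the theorem of Bell \cite{Be} and Boas \cite{Bo}: if $D\Subset\bC^n$ is
smoothly bounded, pseudoconvex and of finite type, then $k_D$ is smooth on
$\overline D\times\overline D$ off the boundary diagonal. Theorem \ref{main} will
need only the strongly pseudoconvex case, due to Kerzman \cite{Ke}.

\begin{proposition}\label{gram}
Let $\delta$ and $D$ be as in Lemma \ref{small}. Assume that
\begin{equation}\label{cr}
\|f-\Pi f\|\le C\|\dbar f\|
\end{equation}
for all smooth $(n,0)$ forms $f$ on $X$ that vanish outside $B_\delta$ and
satisfy $f,\dbar f\in L^2$. Then $k_D(x,\bar x)-k_X(x,\bar x)$ extends smoothly
to a neighborhood of $\xi$.
\end{proposition}

\begin{proof}
Extend the elements of $A^2(D)$ by zero to $X$. Choose
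$\chi\in C_c^\infty(B_\delta)$ with $0\le\chi\le1$ and $\chi=1$ on
$B_{\delta/2}$. For $f\in A^2(D)$, the form $\chi f$ is smooth on $X$, and
\eqref{cr} gives
\begin{equation}\label{tail}
\|(I-\Pi)f\|\le\|(1-\chi)f\|+C\|\dbar\chi\wedge f\|
\le C'\|f\|_{L^2(D\setminus B_{\delta/2})}.
\end{equation}
For $y\in D$ let $\kappa_y=k_D(\cdot,\bar y)$. Since $(f,\kappa_y)=f(y)$ for all
$f\in A^2(X)$, we have $\Pi\kappa_y=k_X(\cdot,\bar y)$. By orthogonality,
\[
k_D(x,\bar y)-k_X(x,\bar y)=(\kappa_y,\kappa_x)-(\Pi\kappa_y,\Pi\kappa_x)
=\bigl((I-\Pi)\kappa_y,(I-\Pi)\kappa_x\bigr).
\]
The map $y\mapsto\kappa_y$ is antiholomorphic with values in $A^2(D)$. We may
therefore differentiate this identity and apply \eqref{tail} to both factors:
\[
\bigl|\partial_x^\alpha\partial_{\bar y}^\beta(k_D-k_X)(x,\bar y)\bigr|
\le C'^2\,\|\partial_{\bar x}^\alpha\kappa_x\|_{L^2(D\setminus B_{\delta/2})}\,
\|\partial_{\bar y}^\beta\kappa_y\|_{L^2(D\setminus B_{\delta/2})}.
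\]
By the Bell--Boas theorem, the right side is bounded for
$x,y\in D\cap B_{\delta/4}$. Setting $y=x$, we see that every derivative of
$k_D(x,\bar x)-k_X(x,\bar x)$ is bounded on $D\cap B_{\delta/4}$. As $\partial D$
is smooth, this function extends smoothly across $\partial D$ near $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Take $X=M$ and $B_{2\delta}\subset U$. It remains to check \eqref{cr}, which is a
standard consequence of finite type. Catlin's subelliptic estimate \cite{Ca1}
holds near each boundary point, and it does not depend on the Hermitian metric
\cite[Theorem 2]{CS}. With interior ellipticity and a partition of unity, it
gives, for some $\varepsilon>0$,
\[
\|v\|_{H^\varepsilon(M)}\le C(\|\dbar v\|+\|\dbar^*v\|+\|v\|)
\]
for all $(n,1)$ forms $v$ in the domains of $\dbar$ and $\dbar^*$. Since
$H^\varepsilon(M)$ embeds compactly in $L^2$, the operator
$\dbar\colon L^2_{n,0}(M)\to L^2_{n,1}(M)$ has closed range
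\cite[Theorems 1.1.2 and 1.1.3]{Ho}. Its kernel is $A^2(M)$, so \eqref{cr}
follows.
\end{proof}

\section{Type, degree and ball quotients: Proof of Theorem \ref{main}}\label{s3}

We use H\"ormander's estimate in the following form \cite{Ho},
\cite[Th\'eor\`eme 5.1]{De}.

\medskip\noindent
(H) \emph{Let $\varphi$ be plurisubharmonic on a Stein manifold $X$, and let
$(W,\zeta)$ be a chart on which $\varphi-|\zeta|^2$ is plurisubharmonic. Let $v$
be a $\dbar$-closed $(n,1)$ form that vanishes outside $W$, with
$J=\int_W|v|^2e^{-\varphi}dV<\infty$ in the coordinates $\zeta$. Then $\dbar u=v$
for an $(n,0)$ form $u$ with $\|e^{-\varphi/2}u\|^2\le C_nJ$.}
\medskip

Fix $\xi\in\partial\Omega$. The domain $\Omega$ is Stein, because a locally Stein
open subset of a Stein space with isolated singularities is Stein \cite{AN}.
Choose $g\in\mathcal O(\Omega')$ vanishing on the singular set, with $g(\xi)=1$.
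Then $X=\Omega\setminus\{g=0\}$ is a Stein manifold that agrees with $\Omega$
near $\xi$. Square integrable holomorphic forms extend across analytic sets, so
$A^2(X)=A^2(\Omega_{\rm reg})$. In a chart at $\xi$ we write $k(x)$ for
$k_X(x,\bar x)$, the coefficient of $K_\Omega$ on the diagonal.

The barrier is supplied by the following lemma.

\begin{lemma}\label{barrier}
Let $P$ be a real subharmonic polynomial on $\bC$ that is not harmonic, with
$P(0)=0$, and put $\rho_0=\re w+P(z)$. There are a bidisk
$Q=\{|z|<1,\ |w|<R\}$ and a smooth strictly plurisubharmonic function $\psi$ on a
neighborhood of $E=\overline Q\cap\{\rho_0\le0\}$ such that $\psi(0)>0$ and
$\psi<0$ on $E\cap\partial Q$.
\end{lemma}

\begin{proof}
Let $h$ be the harmonic polynomial equal to $P$ on $|z|=1$. Then $h(0)>P(0)=0$.
Put $A=\max_{|z|\le1}|P|$ and
\[
\psi_0(z,w)=\re w+h(z)-\varepsilon\log|w-A-1|,
\]
with $\varepsilon>0$ so small that $\psi_0(0)>0$. This function is pluriharmonic
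for $\re w<A+1$. On $E$ we have $\re w\le A$ and $h\le A$, and the logarithm is
nonnegative. So at points of $E$ with $|z|=1$ we get $\psi_0\le\rho_0\le0$. At
points of $E$ with $|w|=R$ we get $\psi_0\le2A-\varepsilon\log(R-A-1)\le0$, if
$R$ is large. Now take $\psi=\psi_0+\varepsilon'(|z|^2+|w|^2-R^2-2)$ with
$\varepsilon'>0$ small.
\end{proof}

\begin{proposition}\label{growth}
Let $r=r(\xi)$. In any chart at $\xi$, and for any real vector $\nu$ pointing
transversally into $\Omega$ at $\xi$,
\[
k(\xi+t\nu)\asymp t^{-2-2/r}\qquad(t\to0^+).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Scaling.} The type $r\ge2$ is the largest order of contact of
$\partial\Omega$ with a smooth complex curve through $\xi$. Choose coordinates
$(z,w)$ centered at $\xi$ in which $\{w=0\}$ is such a curve, and $\Omega$ is
given by $\rho<0$ with
\[
\rho=\re w+P(z)+O(|z|^{r+1}+|z||w|+|w|^2).
\]
Here $P$ is a real homogeneous polynomial of degree $r$. It is not harmonic: if
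$P=\re(cz^r)$, the curve $w=-cz^r$ would have higher contact.

For small $s>0$ we use the coordinates $Z=(z/s,w/s^r)$. In them $X$ is defined by
$\rho_s(Z)=s^{-r}\rho(sZ_1,s^rZ_2)<0$. As $s\to0$, the functions $\rho_s$ tend to
$\rho_0=\re Z_2+P(Z_1)$ in $C^2$ on compact sets. Pseudoconvexity passes to the
limit, so $P$ is subharmonic. Take $Q$, $E$ and $\psi$ from Lemma \ref{barrier},
in the variable $Z$.

By uniform convergence, for small $s$ the set $\overline Q\cap\{\rho_s\le0\}$
lies in a fixed compact neighborhood of $E$ on which $\psi$ is defined, and
$\psi<0$ on $\partial Q\cap\{\rho_s\le0\}$. Hence the function
\[
\psi_s=\max(\psi,0)\ \text{ on }X\cap Q,\qquad \psi_s=0\ \text{ on }X\setminus Q
\]
is plurisubharmonic on all of $X$, and $0\le\psi_s\le C$. Here and below,
constants do not depend on $s$.

Along the curve $\xi+t\nu$ we have $z=O(t)$ and $w=bt+O(t^2)$ with $\re b<0$. Fix
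$\tau>0$ so small that $a=(0,\tau b)$ lies in the open set
$Q\cap\{\rho_0<0\}\cap\{\psi>0\}$. Fix $\eta\in(0,1)$ such that this set contains
the closed ball $\overline B(a,2\eta)$. Put $t=\tau s^r$. Since $r\ge2$, the
$Z$-coordinates $a_s$ of $\xi+t\nu$ tend to $a$. So for small $s$ the ball
$W=B(a_s,\eta)$ lies in $X$, and $\psi_s=\psi$ on $W$.

\textbf{Step 2: The two bounds.} Let $k_s$ be the coefficient of $K_\Omega$ on
the diagonal in the coordinates $Z$. By \eqref{ext} and the mean value inequality
on $W$, we have $k_s(a_s)\le C$.

For the lower bound, fix $\chi\in C_c^\infty(B(0,\eta))$ with $0\le\chi\le1$ and
$\chi=1$ near $0$. Put $\chi_s=\chi(Z-a_s)$ and
\[
\varphi=N\psi_s+4\chi_s\log|Z-a_s|.
\]
The second term is supported in $W$, and its complex Hessian is bounded below.
For a large fixed $N$, therefore, $\varphi$ is plurisubharmonic on $X$ and
$\varphi-|Z|^2$ is plurisubharmonic on $W$. Moreover, $\varphi\le C$ on $X$ and
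$\varphi\ge-C$ on the support of $\dbar\chi_s$. By (H) there is a form $u$ with
\[
\dbar u=\dbar(\chi_s\,dZ_1\wedge dZ_2),\qquad
\|u\|\le C\|e^{-\varphi/2}u\|\le C'.
\]
Near $a_s$, the form $u$ is holomorphic and $e^{-\varphi}\asymp|Z-a_s|^{-4}$ is
not integrable. Hence $u(a_s)=0$. Thus $\chi_s\,dZ_1\wedge dZ_2-u$ belongs to
$A^2(X)$, has bounded norm, and has coefficient $1$ at $a_s$. By \eqref{ext},
$k_s(a_s)\ge c>0$.

Finally, $dZ_1\wedge dZ_2=s^{-r-1}dz\wedge dw$, and passing from $(z,w)$ to the
given chart changes the kernel by a factor bounded above and below. So
$k(\xi+t\nu)\asymp s^{-2r-2}\asymp t^{-2-2/r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\sum_{j=0}^d\alpha_jk^j=0$. The inward transversal vectors form an open
cone, so we can choose one, $\nu$, with $\alpha_d(\xi+t\nu)\not\equiv0$. By
Proposition \ref{growth}, each term of the relation that does not vanish
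identically on this line is comparable in absolute value to $t^{n_j-j(2+2/r)}$,
where $n_j$ is an integer. The terms add up to zero, so the least exponent occurs
for two indices $i<j$. Then $2(j-i)/r$ is a positive integer, and
$r\le2(j-i)\le2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By part (i), $\Sigma=\partial\Omega$ is strongly pseudoconvex. Let $(U,\zeta)$ be
a small chart at a point $\xi\in\Sigma$, with $U\cap\Omega$ connected, in which
\begin{equation}\label{rat}
qk=p
\end{equation}
for real polynomials $p$ and $q\not\equiv0$.

\textbf{Step 1: $\Sigma$ is spherical.} Take $D$ strongly pseudoconvex as in
Lemma \ref{small}. Apply (H) with $\varphi$ a large multiple of a smooth strictly
plurisubharmonic function on $\Omega'$. This weight is bounded on $X$, so we get
\eqref{cr}. By Fefferman's theorem \cite{Fe},
$k_D=a_0\rho^{-3}+b\log(-\rho)$, where $\rho$ defines $D$ and
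$a_0,b\in C^\infty(\overline D)$. Proposition \ref{gram} now gives
\[
k=a\rho^{-3}+b\log(-\rho)
\]
near $\xi$, with the same $b$ and with $a$ smooth up to the boundary. By
\eqref{rat}, the function $q\rho^3b\log(-\rho)$ is smooth up to the boundary.

If $c(t)$ and $c(t)\log t$ are both smooth on $[0,\varepsilon)$, then $c$
vanishes to infinite order at $0$. Apply this along an inward transversal segment
issuing from a point $y\in\Sigma$ near $\xi$, on which $q\not\equiv0$. It shows
that $b$ vanishes to infinite order at $y$ along the segment. The directions of
such segments fill an open set, so $b$ vanishes to infinite order at $y$.

The theorem of Burns and Graham \cite{Gr} (see also \cite{BdM}) says that if
$D\subset\bC^2$ is strongly pseudoconvex and $b=O(\rho^2)$ near a boundary point,
then $\partial D$ is locally CR diffeomorphic to $S^3=\partial\bB^2$ there. Since
$\xi$ was arbitrary, $\Sigma$ is spherical.

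\textbf{Step 2: The holonomy is finite.} We recall two extension theorems. By
Lewy's theorem, smooth CR functions on a strongly pseudoconvex hypersurface
extend holomorphically to the pseudoconvex side \cite{BER}. By Hartogs' theorem
for normal Stein surfaces, a function holomorphic outside a compact set agrees,
outside a larger compact set, with a unique global holomorphic function
\cite[Chapter I]{BS}. Applied to locally constant functions, the latter shows
that $\Sigma$ is connected.

Local CR diffeomorphisms of $S^3$ extend to elements of $\Aut(\bB^2)$ \cite{Al}.
Hence a germ $G=(G_1,G_2)$ of a CR diffeomorphism from $\Sigma$ to $S^3$, at a
point $y$, continues along every path in $\Sigma$. Its continuations along loops
are the germs $\gamma\circ G$, where $\gamma$ runs through the image $\Gamma$ of
the holonomy homomorphism $\pi_1(\Sigma,y)\to\Aut(\bB^2)$; see \cite{BuS}. We
show that $\Gamma$ is finite.

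First we choose $y$ so that $G$ is algebraic. By \eqref{rat} and Proposition
\ref{growth}, $q=0$ on $\Sigma\cap U$. Let $q_0$ be a nonzero real polynomial of
least degree vanishing on $\Sigma\cap U$. By minimality, $dq_0(y)\ne0$ at some
$y\in\Sigma\cap U$, so $\Sigma=\{q_0=0\}$ near $y$. A smooth CR diffeomorphism
between strongly pseudoconvex real algebraic hypersurfaces in $\bC^2$ extends
holomorphically \cite{Pi}, and the extension is algebraic \cite{We}. Thus $G_1$
and $G_2$ are algebraic over $\bC(\zeta_1,\zeta_2)$.

Next we find meromorphic functions $f_1,f_2$ on all of $\Omega_{\rm reg}$ that
are rational in $\zeta$ on $U\cap\Omega$ and satisfy $df_1\wedge df_2\not\equiv0$.
Polarizing \eqref{rat} gives $q(\zeta,\bar x)k_X(\zeta,\bar x)=p(\zeta,\bar x)$
for $\zeta,x\in U\cap\Omega$. So $k_X(\cdot,\bar x)$ is rational in $\zeta$ for
all $x$ in a nonempty open set. These forms span a dense subspace $S$ of
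$A^2(\Omega_{\rm reg})$, since a form orthogonal to them vanishes on that open
set. Choose $\sigma\in A^2(\Omega_{\rm reg})$ and a regular point $x_0$ with
$\sigma(x_0)\ne0$, and choose $F_1,F_2\in\mathcal O(\Omega')$ that are local
coordinates at $x_0$. Approximate $\sigma,F_1\sigma,F_2\sigma$ in $L^2$ by
$\sigma_0,\sigma_1,\sigma_2\in S$. For a close enough approximation, the
functions $f_j=\sigma_j/\sigma_0$ satisfy $df_1\wedge df_2\ne0$ at $x_0$, as
required.

The field $\bC(f_1,f_2)\subset\bC(\zeta_1,\zeta_2)$ has transcendence degree two,
so each $G_j$ is algebraic over it. Hence $G_j$ is a root of a monic polynomial
$Q_j$ whose coefficients are meromorphic on $\Omega_{\rm reg}$. Each continuation
of $G$ along $\Sigma$ extends holomorphically to the side of $\Omega$. By the
identity theorem, the equations $Q_j(G_j)=0$ persist under continuation. So the
$j$th component of every $\gamma\circ G$ is a root of $Q_j$, and
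$|\Gamma|\le\deg Q_1\deg Q_2$.

\textbf{Step 3: The quotient.} A finite subgroup of $\Aut(\bB^2)$ has a fixed
point, so after changing $G$ we may assume $\Gamma\subset U(2)$. Let
$\widehat\Sigma$ be the covering of $\Sigma$ given by the kernel of the holonomy.
It is compact and connected, with deck group $\Gamma$, and $G$ continues to an
equivariant local CR diffeomorphism $\widehat\Sigma\to S^3$. This map is a
covering, hence a diffeomorphism. Therefore $\Gamma$ acts freely on $S^3$, and
$\Sigma$ is CR diffeomorphic to $S^3/\Gamma$.

By Lewy's theorem, this diffeomorphism and its inverse extend to mutually inverse
holomorphic maps between one-sided neighborhoods of the boundaries in $\Omega$
and $\bB^2/\Gamma$. Both spaces are normal Stein surfaces, so Hartogs' theorem
gives an isomorphism of $\bC$-algebras
$\mathcal O(\Omega)\cong\mathcal O(\bB^2/\Gamma)$. A finite dimensional Stein
space is determined by its algebra of holomorphic functions \cite{Fo}. Hence
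$\Omega$ is biholomorphic to $\bB^2/\Gamma$.
\end{proof}

\end{document}
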